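\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ko}{\mathcal{K}^n_o}

\begin{document}

\begin{center}
{\large\bf An elementary proof of the Brunn--Minkowski inequality\\ for the generalized Gaussian distribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\begin{center}
\begin{minipage}{14cm}
{\bf Abstract:} Consider the probability measure on $\R^n$ with density proportional to $e^{-|x|^p/p}$, $p\ge1$. Xiong and Yang gave lower and upper bounds for its best Brunn--Minkowski exponent over convex bodies containing the origin. We give a short proof of their theorem. The lower bound is deduced from the classical Brunn--Minkowski inequality, by cutting the two bodies with centered balls that capture the same fraction of their measures. No elliptic equation, Reilly formula or smooth approximation is involved.
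\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}

We work in $\R^n$, $n\ge2$, with Lebesgue measure $V_n$, and write $\Ko$ for the family of compact convex sets that have interior points and contain the origin. Given a measure $\mu$ with a positive density, call an exponent $q>0$ \emph{admissible} if
\begin{equation}\label{adm}
\mu(\lambda K+(1-\lambda)L)^q\ge\lambda\mu(K)^q+(1-\lambda)\mu(L)^q,\qquad K,L\in\Ko,\ \lambda\in[0,1].
\end{equation}
For $q=0$ the inequality is read as $\mu(\lambda K+(1-\lambda)L)\ge\mu(K)^\lambda\mu(L)^{1-\lambda}$. The model case is the classical Brunn--Minkowski inequality (see \cite{Gardner}): for nonempty compact sets $K,L\subset\R^n$ and $\lambda\in[0,1]$,
\begin{equation}\label{BM}
V_n(\lambda K+(1-\lambda)L)^{\frac1n}\ge\lambda V_n(K)^{\frac1n}+(1-\lambda)V_n(L)^{\frac1n}.
\end{equation}

In 2010, Gardner and Zvavitch \cite{GZ} raised the question whether $\frac1n$ is admissible for the standard Gaussian measure. Nayar and Tkocz \cite{NT} answered it negatively in 2013. In 2021, Kolesnikov and Livshyts \cite{KL} showed that $\frac1{2n}$ is admissible, and Eskenazis and Moschidis \cite{EM} reached $\frac1n$ for origin-symmetric bodies. Using optimal transport, Aishwarya and Rotem \cite{AR} obtained the exponent $\frac{p-1}{pn}$, even for star bodies, when the density is $e^{-V}$ with $V$ convex and $p$-homogeneous.

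For $p\ge1$, the \emph{generalized Gaussian distribution} $\mu_p$ is the probability measure with density proportional to $e^{-|x|^p/p}$. Put $\Gamma(s,x)=\int_x^\infty t^{s-1}e^{-t}\,dt$. In 2026, Xiong and Yang \cite[Theorem 1.1]{XY} established the following result.

\begin{theorem}\label{main}
Let $n\ge2$ and $p\ge1$. The largest admissible exponent $\alpha_p(n)$ of $\mu_p$ satisfies
\[
\frac1n e^{\frac{(p-1)n}{p}}\Big(\frac{(p-1)n}{p}\Big)^{\frac np}\Gamma\Big(1-\frac np,\frac{(p-1)n}{p}\Big)
\le\alpha_p(n)\le
1-\frac{p}{n-1}\,\frac{\Gamma(\frac{n+p-2}{p})\Gamma(\frac np)}{\Gamma(\frac{n-1}{p})^2},
\]
where for $p=1$ the left side stands for its limiting value $0$.
\end{theorem}

Later, Yang \cite{Yang} showed that the upper bound is the exact value when $p=2$; we do not reprove that refinement. The lower bounds in both \cite{XY} and \cite{Yang} rest on the method of Kolesnikov and Milman \cite{KM}, in the form developed in \cite{KL}. There one passes to smooth bodies, computes the second variation of the measure, solves a Neumann problem and applies the weighted Reilly formula.

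Our purpose is to prove Theorem \ref{main} without this machinery. We cut $K$ and $L$ by centered balls, each containing the fraction $u$ of the measure of its body, and apply \eqref{BM} to the two pieces. Since the bodies contain the origin, both radii are at most the radius of the centered ball of measure $u$, and on that ball the density is concave after being raised to an explicit positive power (if $p>1$). Integration in $u$ bounds $\mu_p(\lambda K+(1-\lambda)L)$ from below by an average of power means of $\mu_p(K)$ and $\mu_p(L)$; this is Lemma \ref{key}. The average of the orders of these means is exactly the lower bound in Theorem \ref{main}.

Several ingredients are borrowed. Matching two distributions by their quantiles and then applying H\"older's inequality is the classical route to the Borell--Brascamp--Lieb inequality \cite{HM,Borell,BL}. Level sets were used for weighted Brunn--Minkowski inequalities in \cite{LMNZ}. The separate treatment of volume and potential appears, for entropy, in \cite{AR}. Lemma \ref{radius} restates a known correlation inequality, see Lim and Luo \cite{LL} for the Gaussian case; a comparison along rays plays the corresponding role in \cite{XY}. As in \cite{KL}, we pass from nearby bodies to arbitrary ones along a Minkowski segment. What we believe to be new is Lemma \ref{key}, in which the order of the mean varies with the quantile, and its use in place of the Reilly formula. For the upper bound we keep the cones of \cite{NT,XY}, but let them collapse to a half-line before differentiating, which leaves a computation in one variable.

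Section 2 fixes notation, and Section 3 contains the whole proof of Theorem \ref{main}. Section 4 records two by-products.

\vskip 20pt
\section{\bf Preliminaries}

From now on $\mu=\mu_p$. Its density is $\varphi(|x|)$, where $\varphi(t)=c\,e^{-t^p/p}$ and $c>0$ is the normalizing constant. Let $B(t)$ be the closed centered ball of radius $t$.

For $a,b>0$ and a weight $\lambda\in[0,1]$, the power means are
\[
M_q(a,b)=\big(\lambda a^q+(1-\lambda)b^q\big)^{1/q}\quad(q>0),\qquad M_0(a,b)=a^\lambda b^{1-\lambda}.
\]
H\"older's inequality on a two-point space gives, for $\beta>0$,
\begin{equation}\label{holder}
M_\beta(a,b)\,M_{1/n}(a',b')\ge M_{\beta/(1+n\beta)}(aa',bb').
\end{equation}
This also holds for $\beta=0$, because $M_{1/n}\ge M_0$.

Let $K\in\Ko$ or $K=\R^n$, and let $\rho_K(\theta)=\sup\{t\ge0:t\theta\in K\}$. Put $G(t)=\mu(B(t))$ for $0\le t\le\infty$, and let $\sigma$ be the uniform probability measure on $\mathbb S^{n-1}$. In polar coordinates,
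\begin{equation}\label{polar}
\mu(K\cap B(t))=\int_{\mathbb S^{n-1}}\min\{G(\rho_K),G(t)\}\,d\sigma .
\end{equation}
This function of $t$ starts at $0$, is continuous, and increases strictly as long as it is below $\mu(K)$. So for each $u\in(0,1)$ there is a unique radius $r_K(u)>0$ with
\[
\mu\big(K\cap B(r_K(u))\big)=u\,\mu(K).
\]
We abbreviate $R=r_{\R^n}$. The increasing function $r_K$ is the quantile function of $|x|$ under the normalized restriction of $\mu$ to $K$. Hence, for every Borel function $\psi\ge0$,
\begin{equation}\label{quantile}
\int_K\psi(|x|)\,d\mu(x)=\mu(K)\int_0^1\psi(r_K(s))\,ds .
\end{equation}
The choice $\psi=\mathbf 1_{[0,r_K(u)]}/\varphi$ gives
\begin{equation}\label{volume}
V_n\big(K\cap B(r_K(u))\big)=\int_0^u\frac{\mu(K)}{\varphi(r_K(s))}\,ds .
\end{equation}

\vskip 20pt
\section{\bf Proof of the main result}

\subsection{The lower bound}
\

We begin by comparing the radii.

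\begin{lemma}\label{radius}
If $K\in\Ko$, then $r_K(u)\le R(u)$ for all $u\in(0,1)$.
\end{lemma}

\begin{proof}
Take $t=R(u)$ in \eqref{polar}, so that $G(t)=u$. Since $\min\{a,u\}\ge ua$ for $a\in[0,1]$,
\[
\mu\big(K\cap B(R(u))\big)\ge u\int_{\mathbb S^{n-1}}G(\rho_K)\,d\sigma=u\,\mu(K).\qedhere
\]
\end{proof}

The main step is a Brunn--Minkowski inequality with the variable exponent
\[
\kappa(t)=\frac{p-1}{(p-1)n+t^p},\qquad t>0 .
\]

\begin{lemma}\label{key}
If $K,L\in\Ko$ and $\lambda\in[0,1]$, then
\[
\mu(\lambda K+(1-\lambda)L)\ge\int_{\R^n}M_{\kappa(|x|)}\big(\mu(K),\mu(L)\big)\,d\mu(x).
\]
\end{lemma}

\begin{proof}
Let $Q=\lambda K+(1-\lambda)L$, and define on $(0,1)$
\[
r=\lambda r_K+(1-\lambda)r_L,\qquad f=\frac{\mu(K)}{\varphi(r_K)},\qquad g=\frac{\mu(L)}{\varphi(r_L)},\qquad h=M_{1/n}(f,g).
\]

\textbf{Step 1.} Apply \eqref{BM} inside balls.

For $u\in(0,1)$, the set $Q\cap B(r(u))$ contains $\lambda\big(K\cap B(r_K(u))\big)+(1-\lambda)\big(L\cap B(r_L(u))\big)$. By \eqref{BM}, \eqref{volume} and the triangle inequality in $L^n(0,u)$,
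\[
V_n\big(Q\cap B(r(u))\big)^{\frac1n}\ge\lambda\Big(\int_0^uf\Big)^{\frac1n}+(1-\lambda)\Big(\int_0^ug\Big)^{\frac1n}\ge\Big(\int_0^uh\Big)^{\frac1n}.
\]
As $r$ is increasing, it follows that $V_n(Q\cap B(t))\ge\int_{\{s:\,r(s)\le t\}}h(s)\,ds$ for every $t>0$. Multiply by $-\varphi'(t)\ge0$ and integrate over $t>0$. Tonelli's theorem, used on both sides, gives
\begin{equation}\label{layer}
\mu(Q)=\int_Q\varphi(|x|)\,dx\ge\int_0^1\varphi(r(s))\,h(s)\,ds .
\end{equation}

\textbf{Step 2.} Estimate the integrand.

Fix $s\in(0,1)$ and put $\beta=(p-1)/R(s)^p$. We claim that
\begin{equation}\label{conc}
\varphi(r(s))\ge M_\beta\big(\varphi(r_K(s)),\varphi(r_L(s))\big).
\end{equation}
If $p=1$, then $\beta=0$ and this is an equality. If $p>1$, then
\[
(\varphi^\beta)''(t)=\beta t^{p-2}\big(\beta t^p-(p-1)\big)\varphi(t)^\beta\le0,\qquad 0<t\le R(s).
\]
So $\varphi^\beta$ is concave on $(0,R(s)]$. By Lemma \ref{radius} this interval contains $r_K(s)$ and $r_L(s)$, and \eqref{conc} follows.

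Since $\beta/(1+n\beta)=\kappa(R(s))$, inequalities \eqref{conc} and \eqref{holder} yield
\[
\varphi(r(s))\,h(s)\ge M_{\kappa(R(s))}\big(\mu(K),\mu(L)\big).
\]
Insert this in \eqref{layer}, and use \eqref{quantile} for $\R^n$.
\end{proof}

\begin{proof}[Proof of the lower bound]
If $p=1$, then $\kappa\equiv0$, and Lemma \ref{key} says that $0$ is admissible. Let $p>1$ and $m=\int\kappa(|x|)\,d\mu(x)\in(0,\frac1n)$.

\textbf{Step 1.} Show that $m$ is admissible.

Fix $q\in(0,m)$ and $K,L\in\Ko$. The means in this step have weight $\frac12$. As $z\to0$, uniformly in $k\in(0,1]$,
\[
M_k(e^z,e^{-z})=(\cosh kz)^{1/k}=1+\tfrac12kz^2+O(z^4).
\]
Therefore $\int M_{\kappa(|x|)}(e^z,e^{-z})\,d\mu(x)-M_q(e^z,e^{-z})=\frac12(m-q)z^2+O(z^4)$, which is nonnegative for small $|z|$. By homogeneity,
\begin{equation}\label{near}
\int_{\R^n}M_{\kappa(|x|)}(a,b)\,d\mu(x)\ge M_q(a,b)\quad\text{whenever $a/b$ is close enough to $1$.}
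\end{equation}

Let $K_t=tK+(1-t)L\in\Ko$. The function $t\mapsto\mu(K_t)$ is positive and continuous on $[0,1]$, since $K_t$ is a convex body varying continuously in the Hausdorff metric. Suppose that
\[
F(t)=\mu(K_t)^q-t\mu(K)^q-(1-t)\mu(L)^q
\]
has a negative minimum, and let $t\in(0,1)$ be the smallest point where it is attained. By convexity, $K_t=\frac12K_{t-\delta}+\frac12K_{t+\delta}$ for small $\delta>0$, and $\mu(K_{t-\delta})/\mu(K_{t+\delta})\to1$ as $\delta\to0$. So for small $\delta>0$, Lemma \ref{key} and \eqref{near} give
\[
F(t)\ge\tfrac12F(t-\delta)+\tfrac12F(t+\delta)>F(t),
\]
a contradiction. Thus $F\ge0$, and $q$ is admissible. Letting $q\uparrow m$ in \eqref{adm} shows that $m$ is admissible.

\textbf{Step 2.} Evaluate $m$.

As in \cite{XY}, we use a Laplace transform. With $a=\frac{(p-1)n}{p}$ we have
\[
\kappa(|x|)=\frac1n\int_0^\infty e^{-s}e^{-\frac sa\frac{|x|^p}{p}}\,ds,\qquad
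\int_{\R^n}e^{-\tau\frac{|x|^p}{p}}\,d\mu(x)=(1+\tau)^{-\frac np}\quad(\tau\ge0),
\]
the second identity by scaling. Hence, substituting $t=a+s$,
\[
m=\frac1n\int_0^\infty e^{-s}\Big(1+\frac sa\Big)^{-\frac np}ds=\frac1n\,e^a a^{\frac np}\,\Gamma\Big(1-\frac np,a\Big).\qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound]
Let $q>0$ be admissible. For $\varepsilon>0$ and $t\in[0,1]$, consider the truncated cone
\[
C_t=\{(y,z)\in\R^{n-1}\times\R:\ |y|\le\varepsilon(z+t),\ z\le1/\varepsilon\}\in\Ko .
\]
Since $\lambda C_s+(1-\lambda)C_t\subseteq C_{\lambda s+(1-\lambda)t}$, the function $t\mapsto\mu(C_t)^q$ is concave. Substitute $y=\varepsilon w$ and let $\varepsilon\downarrow0$. By monotone convergence,
\[
\varepsilon^{1-n}\mu(C_t)=\int_{-t}^{1/\varepsilon}\!\!\int_{|w|\le z+t}\varphi\big(\sqrt{\varepsilon^2|w|^2+z^2}\,\big)\,dw\,dz\longrightarrow\omega_{n-1}\Phi(t),
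\]
where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$ and
\[
\Phi(t)=\int_{-t}^\infty(z+t)^{n-1}\varphi(|z|)\,dz .
\]
So $\Phi^q$ is concave on $[0,1]$. Differentiating and shifting the variable, we get
\[
\Phi'(t)=(n-1)\int_0^\infty z^{n-2}\varphi(|z-t|)\,dz .
\]
We may differentiate once more under the integral, because $\varphi(|\cdot|)$ is Lipschitz and its derivative decays exponentially. Put $I_k=\int_0^\infty z^{k-1}\varphi(z)\,dz=c\,p^{\frac kp-1}\Gamma(\frac kp)$. Since $-\varphi'(z)=z^{p-1}\varphi(z)$,
\[
\Phi(0)=I_n,\qquad\Phi'(0)=(n-1)I_{n-1},\qquad\Phi''(0)=(n-1)I_{n+p-2}.
\]
The inequality $(\Phi^q)''(0)\le0$ now reads
\[
q\le1-\frac{\Phi(0)\Phi''(0)}{\Phi'(0)^2}=1-\frac{p}{n-1}\,\frac{\Gamma(\frac{n+p-2}{p})\Gamma(\frac np)}{\Gamma(\frac{n-1}{p})^2}.
\]
For $p>1$ we can take $q=\alpha_p(n)$, which is positive by the lower bound. For $p=1$ the right side is $0$, so no positive exponent is admissible and $\alpha_1(n)=0$. Theorem \ref{main} is proved.
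\end{proof}

\vskip 20pt
\section{\bf Concluding remarks}

\subsection{Homogeneous potentials}
\

In \cite[Theorem 5.1]{XY} the lower bound is extended to finite measures $e^{-V}dx$, where $V:\R^n\to[0,\infty)$ is convex and $p$-homogeneous. The proof above covers this case, with no regularization of $V$. The closed convex set $D=\{V\le\frac1p\}$ has finite volume and contains a neighborhood of the origin, so it is a convex body, and $V=\|\cdot\|_D^p/p$ for its gauge $\|\cdot\|_D$. Normalize the measure, and replace $|x|$ by $\|x\|_D$ and $B(t)$ by $tD$. Then \eqref{polar} holds with $\rho_K/\rho_D$ in place of $\rho_K$, and with $\sigma$ replaced by the probability measure proportional to $\rho_D^n\,d\sigma$. Since $\lambda sD+(1-\lambda)tD=(\lambda s+(1-\lambda)t)D$ for $s,t\ge0$, the rest of Sections 2 and 3.1 is unchanged.

\subsection{Star bodies}
\

Lemmas \ref{radius} and \ref{key} use only that $K$ and $L$ are compact, have positive volume and are star-shaped about the origin. For such sets and $p>1$, Lemma \ref{key} contains the inequality of Aishwarya and Rotem \cite[Theorem 1.3]{AR}. Indeed, $\ell(s)=\ln(\lambda a^s+(1-\lambda)b^s)$ is convex, so $N\mapsto M_{1/N}(a,b)=e^{N\ell(1/N)}$ is convex on $(0,\infty)$. Also $\int|x|^p\,d\mu=n$, so the mean of $1/\kappa(|x|)=n+\frac{|x|^p}{p-1}$ is $\frac{pn}{p-1}$. Jensen's inequality therefore gives
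\[
\mu(\lambda K+(1-\lambda)L)\ge M_{\frac{p-1}{pn}}\big(\mu(K),\mu(L)\big).
\]
Convexity of the bodies is needed only to pass from Lemma \ref{key} to the larger exponent $m$.

\end{document}
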